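\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation*}{Notation}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathsf{NP}}

\begin{document}

\title{The complexity of $S$-unit equations modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D61, 11B85, 68Q17}

\begin{abstract}
Dong and Shafrir proved that one can decide whether an $S$-unit equation is solvable in a finitely presented module over a ring of Laurent polynomials with coefficients modulo~$p^\alpha$.
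We determine the complexity of this problem.
For each fixed number of ring variables it is $\NP$-complete.
This holds when the module, the number of unknowns, linear inequalities on the exponents, and the numbers $p$ and $\alpha$ (in unary) are all part of the input.
The smallest solution can have superpolynomially many digits.
We show that solutions are nevertheless governed by integers whose base-$p$ expansions consist of few runs, and that Cartier operators can check such integers in compressed form.
\end{abstract}

\maketitle

\section{Introduction}

An $S$-unit equation is a linear equation whose unknowns range over a finitely generated multiplicative group.
Over a field of characteristic~$p$, the Frobenius map can produce infinitely many nondegenerate solutions.
Their structure was described by Masser~\cite{Masser} and by Moosa and Scanlon~\cite{MS}.
After Derksen's work on zeros of linear recurrences~\cite{Derksen}, algorithms for finding the solutions were given by Adamczewski and Bell~\cite{AB}, who used automata, and by Derksen and Masser~\cite{DM}, who used heights.

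Dong and Shafrir~\cite{DS} extended decidability from fields to modules annihilated by a prime power.
We know of no complexity bound in that setting, and of no proof of membership in $\NP$ for fields when the number of unknowns is unbounded.
This article settles the complexity for rings in any fixed number of variables.

\begin{definition*}
Fix $N \geq 1$.
Let $p$ be a prime, let $\alpha \geq 1$, and let $\R = \Z/p^\alpha\Z$.
Let $M$ be a module over $\R[x_1^{\pm 1}, \dots, x_N^{\pm 1}]$, given by finitely many generators and relations, and let $m_1, \dots, m_K \in M$.
An \emph{$S$-unit equation} is an equation
\begin{equation}\label{equation}
	x^{n_1} m_1 + \dots + x^{n_K} m_K = 0
\end{equation}
in the unknown $\mathbf n = (n_1, \dots, n_K) \in (\Z^N)^K$.
It may be accompanied by \emph{constraints} $H \mathbf n \leq h$, where $H$ and $h$ have integer entries.
The \emph{size} $\sigma$ is the sum of $p$, $\alpha$, $K$, the numbers of generators and relations, the largest absolute value of an exponent in the relations and the $m_i$, and the binary length of the constraints.
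\end{definition*}

A constant term can be included by constraining one $n_i$ to be $0$.
A system of equations is a single equation in a direct sum of modules.
Note that the modulus $p^\alpha$ can be exponential in $\sigma$.

\begin{theorem}\label{main}
For each fixed $N \geq 1$, it is $\NP$-complete to decide whether an $S$-unit equation has a solution, with or without constraints.
A solvable equation of size $\sigma$ has a solution with at most $2^{\sigma^{O(1)}}$ digits.
\end{theorem}

The bound on the number of digits has the right shape, so a solution cannot serve as its own certificate.

\begin{example}\label{large}
Let $M = \F_2[x_1^{\pm 1}, x_2^{\pm 1}]/(1 + x_1 + x_2)$.
The equation $1 + x_1^n + x_2^n = 0$ holds exactly when $n = 2^j$ for some $j \geq 0$.
Impose $n \equiv 2^{l - 1} \pmod{2^l - 1}$ for $2 \leq l \leq L$, using unknowns with $m_i = 0$ as slack variables.
The size is polynomial in $L$, while the smallest solution has $j = \operatorname{lcm}(2, \dots, L) - 1$.
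\end{example}

Checking a proposed solution is also not immediate, since the degree of $x^{n}$ is exponential in the length of $n$.
The following result does this without randomization.

\begin{theorem}\label{automaton}
Fix $N$.
The base-$p$ expansions of the nonnegative solutions of Equation~\eqref{equation} are recognized by a deterministic automaton with $2^{\sigma^{O(1)}}$ states.
One can decide in deterministic polynomial time whether a tuple $\mathbf n$, written in binary, is a solution.
\end{theorem}

Theorem~\ref{main} also covers nonlinear equations, that is, the Mordell--Lang problem for tori over rings of characteristic~$p^\alpha$.

\begin{corollary}
Fix $N$, and let $J$ be an ideal of $\R[x_1^{\pm 1}, \dots, x_N^{\pm 1}]$, given as part of the input.
Consider $r$ polynomials over the quotient ring in any number of unknowns, given as lists of terms with the exponents of the unknowns in binary.
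Deciding whether they have a common zero whose coordinates are monomials $x^n$ is in $\NP$.
\end{corollary}

Indeed, let $M$ be the direct sum of $r$ copies of the quotient ring.
Introduce one $n_i$ for each unknown and one for each term, and relate them by linear constraints.

The dependence on $\alpha$ is the main difficulty.
The classical treatment of Cartier operators modulo~$p^\alpha$, due to Denef and Lipshitz~\cite{DL}, uses denominators $Q^{p^{\alpha - 1}}$, whose degree is exponential in $\sigma$.
Passing to Witt coordinates costs as much.
We use instead the fact that a power of $Q$ linear in $\alpha$ suffices, which appears in the work of Beukers~\cite{Beukers} and of Rowland and Yassawi~\cite{RY}.
The principal new ingredient is Theorem~\ref{digits}, which bounds the number of significant digits of a solution by a polynomial in $\sigma$.

We prove Theorem~\ref{main} as follows.
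In Section~\ref{layers}, we replace $M$ by boundedly many modules of finite length.
In Section~\ref{Cartier}, we build the automaton and show that it can be run on compressed inputs.
In Section~\ref{minimal}, we study solutions with no vanishing subsum.
In Section~\ref{certificates}, we assemble these solutions into a certificate.

We do not treat unbounded $N$ or primes written in binary.
Nor do we treat moduli with several prime factors, for which the problem is equivalent to solving linear-exponential Diophantine equations~\cite{DS}.

\section{From modules to commuting matrices}\label{layers}

In this section, we convert Equation~\eqref{equation} into equations involving powers of matrices.
Dong and Shafrir make a reduction of the same kind.
To obtain polynomial bounds, we eliminate one variable at a time in the manner of Hermann~\cite{Hermann}.

\begin{notation*}
We write $\poly$ for a quantity bounded by $\sigma^{O(1)}$, where the implied constant depends only on $N$.
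Degrees are total degrees.
For variables $t = (t_1, \dots, t_d)$ with $d \leq 2N$, let $\OO$ be the localization of $\Z[t]$ at the prime ideal $(p)$.
It is a discrete valuation ring with residue field $k = \F_p(t)$.
Let $\A = \OO/p^\alpha \OO$, which contains $\R[t]$.
\end{notation*}

\begin{lemma}\label{lattice}
Let $P$ be a matrix over $\Z[t]$ with $c$ rows and entries of degree at most $D$, whose columns include those of $p^\alpha I$.
Then some $c \times c$ submatrix $B$ has the same column span over $\OO$ as $P$.
Write $\det B = p^b q$ with $q \not\equiv 0 \pmod p$, and let $L = p^\alpha q B^{-1}$.
\begin{enumerate}
\item If $v \in \Z[t]^c \cap B \OO^c$, then $q v \in B\,\Z[t]^c$.
\item The entries of $L$ belong to $\Z[t]$ and have degree at most $c D$. A vector $v \in \OO^c$ belongs to $B \OO^c$ if and only if $L v \equiv 0 \pmod{p^\alpha}$.
\item The rows of $L$ generate the $\OO$-module of rows $w$ with $w P \equiv 0 \pmod{p^\alpha}$.
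\end{enumerate}
Moreover, $B$ and $L$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Start with $B = p^\alpha I$.
If a column of $P$ is not in $B \OO^c$, then by Cramer's rule we can exchange it for a column of $B$ so that the $p$-adic valuation of $\det B$ decreases.
This happens at most $c \alpha$ times.
Since the number of variables is bounded, each determinant is computed in polynomial time.

For $v$ as in (1), the entries of $q B^{-1} v = p^{-b} \operatorname{adj}(B) v$ belong to $\Z[1/p][t] \cap \OO = \Z[t]$.
Applying this to the columns of $p^\alpha I$ shows that $L$ has entries in $\Z[t]$.
The remaining statements follow from the definition of $L$, since $q$ is a unit of $\OO$.
\end{proof}

\begin{definition*}
A \emph{layer} consists of $c \times c$ matrices $B, L, A_1, \dots, A_N$ and vectors $v_1, \dots, v_K$ over $\R[t]$, where $d \geq 1$, with the following properties.
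The kernel of $L$ on $\A^c$ is $B \A^c$; the $A_j$ induce commuting automorphisms of $E = \A^c/B \A^c$; and $c$ and all degrees are $\poly$.
We use multi-index notation $A^n$ for $n \in \Z^N$.
\end{definition*}

\begin{proposition}\label{reduction}
One can compute in polynomial time at most $2N + 1$ layers such that $\mathbf n$ satisfies Equation~\eqref{equation} if and only if $\sum_i A^{n_i} v_i = 0$ in $E$ for every layer.
\end{proposition}

\begin{proof}
Let $t_j$ and $t_{N + j}$ act on $M$ as $x_j$ and $x_j^{-1}$, and set $M_{2N} = M$.
Suppose inductively that $M_d$ is presented over $\Z[t_1, \dots, t_d]$ by a matrix $P$ as in Lemma~\ref{lattice}.
Suppose also that we have matrices $A_j$ representing the $x_j$ and vectors $v_i$ representing the images of the $m_i$.
Lemma~\ref{lattice} gives a layer with $E = M_d \otimes \OO$, and the kernel of $M_d \to E$ is annihilated by $q$.
If $q \bmod p$ is constant, then $q$ is a unit of $\R[t]$, the kernel is zero, and we stop.
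This always happens when $d = 0$, in which case we adjoin an unused variable.

Otherwise, substitute $t_i \mapsto t_i + t_d^{(1 + \deg q)^i}$ for $i < d$.
Afterward $q \equiv u q_0 \pmod p$, where $u$ is an integer prime to $p$ and $q_0$ is monic in $t_d$ and has degree $\poly$.
Since $(u q_0 - q)^\alpha = 0$ in $\R[t]$, the polynomial $q_0^\alpha$ is a multiple of $q$ there.
Hence $q_0^\alpha$ annihilates the kernel of $M_d \to E$.
It is also invertible on $E$.
So if $q_0^\alpha m$ belongs to this kernel, then $m$ does too, and $q_0^\alpha m = 0$.
Therefore
\[
	M_d \longrightarrow E \oplus M_{d - 1}, \qquad M_{d - 1} = M_d/q_0^\alpha M_d,
\]
is injective.
It commutes with the $x_j$.
Division by the monic polynomial $q_0^\alpha$ gives the data for $M_{d - 1}$ over $\Z[t_1, \dots, t_{d - 1}]$.
Each step increases dimensions and degrees polynomially, and there are at most $2N$ steps.
\end{proof}

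Next we split a layer into local pieces.
The $\A$-algebra generated by $A_1, \dots, A_N$ in $\operatorname{End}(E)$ is Artinian, so it is a product of local rings $\mathcal B_\kappa$.
Correspondingly, $E = \bigoplus_\kappa E_\kappa$.
Since $\dim_k E/pE \leq c$, the degrees over $k$ of the residue fields of the $\mathcal B_\kappa$ sum to at most $c$.
Since $E$ has length at most $c \alpha$, the maximal ideal $\mathfrak m$ of $\mathcal B_\kappa$ satisfies $\mathfrak m^{c \alpha} = 0$.

\begin{lemma}\label{projectors}
There are polynomials $g_\kappa$ in $t, A_1, \dots, A_N$ over $\R$, of degree $\poly$, such that $g_\kappa$ is invertible on $E_\kappa$ and zero on the other summands.
\end{lemma}

\begin{proof}
The maximal ideals determine at most $c$ points of $\bar k^N$.
For some $b \leq N c^2$, the linear form $\sum_j t_1^{b j} X_j$ takes distinct values at these points.
Let $Y = \sum_j t_1^{b j} A_j$.
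The images of $Y$ in the different residue fields have distinct minimal polynomials $f_\kappa$ over $k$.
These divide the characteristic polynomial of $Y \bmod p$, so their coefficients belong to $\F_p[t]$ and have degree $\poly$.
Lift them to $\R[t]$ and take $g_\kappa = \prod_{\kappa' \neq \kappa} f_{\kappa'}(Y)^{c \alpha}$.
\end{proof}

\section{An automaton for the solutions}\label{Cartier}

In this section, we prove Theorem~\ref{automaton}, in a stronger form that we need later.
As in \cite{Derksen, AB}, a state of the automaton is a system of equations.

\begin{definition*}
An \emph{expansion} of a tuple of nonnegative integers is a word whose $j$th letter is the tuple of their $j$th base-$p$ digits, least significant first, with any number of additional zeros.
A \emph{compressed word} is an expression $u_1^{k_1} \cdots u_r^{k_r}$, where the words $u_i$ are written out and the exponents $k_i$ are in binary.
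\end{definition*}

Let $z = (z_1, \dots, z_N)$, and let $\phi$ be the substitution that replaces every $t_i$ and $z_j$ by its $p$th power.
For digit vectors $s \in \{0, \dots, p - 1\}^d$ and $r \in \{0, \dots, p - 1\}^N$, the Cartier operator on $\R[t][[z]]$ is
\[
	\Lambda_{s, r}\Bigl(\sum_{m, n} a_{m, n} t^m z^n\Bigr) = \sum_{m, n} a_{p m + s, p n + r} t^m z^n.
\]
It satisfies $\Lambda_{s, r}(F \phi(G)) = \Lambda_{s, r}(F) G$.
The binomial expansion in the next proof is the one used in~\cite[Section~3]{RY}.

\begin{lemma}\label{stable}
Let $Q \in \R[t, z]$ with $Q(t, 0) = 1$, and let $D \geq 2 \alpha \deg Q$.
Then
\[
	V = \{S/Q^{2 \alpha} : S \in \R[t, z],\ \deg S \leq D\}
\]
is stable under every $\Lambda_{s, r}$.
\end{lemma}

\begin{proof}
The polynomial $U = \phi(Q) - Q^p$ is divisible by $p$, so $U^\alpha = 0$.
Hence $\phi(Q)^{2 \alpha} = Q^{2 \alpha} Z$, where
\[
	Z = \sum_{i = 0}^{\alpha - 1} \binom{2 \alpha}{i} U^i Q^{p (2 \alpha - i) - 2 \alpha}
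\]
is a polynomial of degree at most $(p - 1) D$.
Therefore $\Lambda_{s, r}(S/Q^{2 \alpha}) = \Lambda_{s, r}(S Z)/Q^{2 \alpha}$, and the new numerator has degree at most $D$.
\end{proof}

\begin{proposition}\label{test}
Fix a layer, and let $w_1, \dots, w_l \in \R[t]^c$, where $l$ and the degrees are $\poly$.
The expansions of the tuples $\mathbf n \in (\N^N)^l$ with $\sum_i A^{n_i} w_i = 0$ in $E$ are recognized by a deterministic automaton with $2^{\poly}$ states.
Whether it accepts a given compressed word can be decided in polynomial time.
\end{proposition}

\begin{proof}
The coordinates of
\[
	L (1 - z_1 A_1)^{-1} \cdots (1 - z_N A_N)^{-1} w_i = \sum_{n \in \N^N} L A^n w_i \, z^n
\]
are rational functions with denominator $Q = \prod_j \det(1 - z_j A_j)$.
They belong to the module $V$ of Lemma~\ref{stable} for some $D = \poly$.
This module is free over $\R$ of rank $\poly$.

Say that $\mathbf n$ \emph{annihilates} $(F_1, \dots, F_l) \in V^l$ if $\sum_i [z^{n_i}] F_i = 0$ in $\R[t]$.
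Each of the $c$ coordinates above gives an element of $V^l$; let $W_0$ be their span.
The solutions are the tuples that annihilate $W_0$.

For a letter $\mathbf r = (r_1, \dots, r_l)$, let $\Lambda_{s, \mathbf r}$ act on $V^l$ by $\Lambda_{s, r_i}$ in the $i$th place.
A polynomial in $t$ is zero exactly when its images under all Cartier operators are zero.
So $\mathbf r + p \mathbf n$ annihilates $\mathbf F$ if and only if $\mathbf n$ annihilates $\Lambda_{s, \mathbf r} \mathbf F$ for every $s$.
Take as states the submodules $W$ of $V^l$, with initial state $W_0$ and transitions $W \mapsto \sum_s \Lambda_{s, \mathbf r} W$.
A state is accepting if $\mathbf 0$ annihilates it.
Every submodule of $\R^b$ is generated by $b$ elements, so there are at most $p^{\alpha b^2}$ of them.
This bounds the number of states.

For a word $u = \mathbf r_1 \cdots \mathbf r_j$, let $\mathcal T(u) \subseteq \operatorname{End}(V^l)$ be the span of all products $\Lambda_{s_j, \mathbf r_j} \cdots \Lambda_{s_1, \mathbf r_1}$.
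The state reached on $u$ is $\mathcal T(u) W_0$.
For a single letter, $\mathcal T(u)$ has $p^d$ explicit generators.
Generators of $\mathcal T(u u')$ are obtained by multiplying those of $\mathcal T(u')$ by those of $\mathcal T(u)$.
Linear algebra over $\R$ then reduces their number to $\poly$, as in the identity test of Raz and Shpilka~\cite{RS}.
Repeated squaring therefore computes $\mathcal T(u)$ for a compressed word $u$ in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{automaton}]
Apply Proposition~\ref{test} to each layer of Proposition~\ref{reduction}, and take the product of the automata.
To test a tuple with negative entries, first add a common vector to all the $n_i$.
\end{proof}

\section{The digits of minimal solutions}\label{minimal}

A vanishing sum is \emph{minimal} if no proper nonempty subsum vanishes.
The \emph{weight} of an integer is the least number of terms $\pm p^j$ with that sum.
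In this section, we show that a minimal vanishing sum in $E_\kappa$ is described by integers of weight $\poly$.

\begin{example}
Modulo $4$, we have $(1 + x)^{2^j} - 1 - 2 x^{2^{j - 1}} - x^{2^j} = 0$ for all $j \geq 1$.
These sums are minimal.
Their exponents are unbounded but have weight at most $1$.
\end{example}

We follow the relations among the terms along the Frobenius filtration, as Masser~\cite{Masser} and Derksen~\cite{Derksen} do for fields.
Over a field, the echelon form of the space of relations links the terms to one another.
Modulo~$p^\alpha$, a link may be hidden in a higher power of $p$, and our first lemma recovers it.

\begin{notation*}
Let $C$ be a local ring with maximal ideal $p C$, in which $p^\alpha = 0 \neq p^{\alpha - 1}$.
A bar denotes reduction modulo~$p$.
Let $\pi$ be a coordinate projection of $C^l$.
For a submodule $\U \subseteq C^l$ and $0 \leq a \leq b < \alpha$, define the subspace
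\[
	\G_{a, b}(\U) = \{(\bar\xi, \bar\eta) : \xi, \eta \in C^l,\ p^a \xi \in \U,\ \pi p^a \xi - p^b \eta \in \U\} \subseteq (C/pC)^{2 l}.
\]
\end{notation*}

\begin{lemma}\label{splitting}
If every $\G_{a, b}(\U)$ is stable under $\pi \oplus \pi$, then $\U$ is stable under $\pi$.
\end{lemma}

\begin{proof}
The space $\U^{(a)} = \{\bar\xi : p^a \xi \in \U\}$ is the first projection of $\G_{a, a}(\U)$, so it is stable under $\pi$.
This is the case $\delta = 1$ of the statement
\begin{equation}\label{induction}
	\pi(\U \cap p^a C^l) \subseteq \U + p^{a + \delta} C^l \quad \text{for all $a \geq 0$}.
\end{equation}
Assume \eqref{induction} for some $\delta \geq 1$.
Let $p^a \xi \in \U$ and $b = a + \delta$; we may suppose $b < \alpha$.
Choose $\eta$ with $\rho = \pi p^a \xi - p^b \eta \in \U$.
By hypothesis there is a pair $(\xi', \eta') \equiv (\pi \xi, \pi \eta) \pmod p$ with $p^a \xi' \in \U$ and $\pi p^a \xi' - p^b \eta' \in \U$.
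Then $\rho - p^a \xi' \in \U \cap p^{a + 1} C^l$, so \eqref{induction} gives
\[
	\pi \rho - \pi p^a \xi' \in \U + p^{b + 1} C^l.
\]
Since $\pi \rho = \rho + p^b (1 - \pi) \eta$, this says that $(1 - \pi) \bar\eta - \pi \bar\eta \in \U^{(b)}$.
As $\U^{(b)}$ is stable under $\pi$, it contains $\bar\eta$.
Hence $\pi p^a \xi \in \U + p^{b + 1} C^l$, which is \eqref{induction} for $\delta + 1$.
The case $\delta = \alpha$, $a = 0$ is the lemma.
\end{proof}

\begin{example}
Let $\alpha = 2$, let $\U$ be generated by $(1, p \gamma)$ with $\gamma$ a unit, and let $\pi$ project onto the first coordinate.
Both $\U^{(0)}$ and $\U^{(1)}$ are the first coordinate axis, so neither detects $\gamma$.
However, $\G_{0, 1}(\U)$ is spanned by $(1, 0, 0, -\bar\gamma)$ and $(0, 0, 1, 0)$.
\end{example}

For the rest of this section, fix a layer and a summand $E_\kappa$.

\begin{notation*}
Let $\K$ be the residue field of $\mathcal B_\kappa$, and let $\lambda_j \in \K^\times$ be the image of $A_j$, so that $\K = k(\lambda)$.
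By a \emph{place} we mean a surjective valuation $\nu \colon \K^\times \to \Z$ lying over a prime divisor of the projective space with function field $k$.
Each place gives a linear form $\ell_\nu(n) = \nu(\lambda^n)$ on $\Z^N$.
\end{notation*}

\begin{lemma}\label{height}
Let $f$ be a polynomial over $\F_p$ of degree at most $D$ with $f(t, \lambda) \neq 0$.
Then $|\nu(f(t, \lambda))| \leq D \cdot \poly$ for every place $\nu$.
In particular, the coefficients of $\ell_\nu$ are $\poly$.
\end{lemma}

\begin{proof}
The element $f(t, \lambda)$ is a root of the characteristic polynomial of $f(t, A) \bmod p$, whose coefficients $a_i \in \F_p[t]$ have degree at most $D \cdot \poly$.
Two nonzero terms of the resulting vanishing sum have the same valuation, and $|\nu(a_i)| \leq c \deg a_i$ for $a_i \neq 0$.
\end{proof}

Next we place high powers of the $A_j$ in a ring that has a Frobenius lift.
Let $\K_s$ be the separable closure of $k$ in $\K$.
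Let $C = \A[y]/(f)$, where $f$ is a monic lift of the minimal polynomial of a generator of $\K_s$.
Then $C$ is a local ring as above, with residue field $\K_s$.
By Hensel's lemma, there is an $\A$-algebra map $C \to \mathcal B_\kappa$ inducing the inclusion of residue fields, and $\phi$ extends from $\A$ to an endomorphism of $C$ lifting the Frobenius map.
This endomorphism is flat, since the ideals of $C$ are the $p^i C$ and the annihilator of $p^i$ is $p^{\alpha - i} C$.

\begin{lemma}\label{Teichmuller}
Let $T = c + c \alpha$.
There are units $\tau_1, \dots, \tau_N \in C$ such that $A^{p^{T + j} n}$ acts on $E_\kappa$ as $\phi^j(\tau^n)$ for all $j \geq 0$ and $n \in \Z^N$.
The monomials $\tau^m$ with $m \in \{0, \dots, c - 1\}^N$ span $C$ over $\A$.
\end{lemma}

\begin{proof}
Since $[\K : k] \leq c$, we have $\lambda_i^{p^c} \in \K_s$.
Let $\mu_i \in C$ be a lift, and set $\tau_i = \mu_i^{p^{c \alpha}}$.
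If an ideal $\mathfrak a$ contains $p$, then $u \equiv u' \pmod{\mathfrak a^b}$ implies $u^p \equiv u'^p \pmod{\mathfrak a^{b + 1}}$ for $b \geq 1$.
Applying this repeatedly to $A_i^{p^c} \equiv \mu_i \pmod{\mathfrak m}$ shows that $A_i^{p^T}$ acts as $\tau_i$.
Applying it to $\phi(\mu_i) \equiv \mu_i^p \pmod p$ shows that $\phi(\tau_i) = \tau_i^p$.
Finally, $k(\bar\tau) = k \K^{p^T} = \K_s$, so the last statement follows from Nakayama's lemma.
\end{proof}

\begin{theorem}\label{digits}
Let $w_1, \dots, w_l \in \R[t]^c$ have degree $\poly$ and represent elements of $E_\kappa$, where $l \leq K$.
If $\sum_i A^{n_i} w_i = 0$ is a minimal vanishing sum, then $\ell_\nu(n_i - n_1)$ has weight $\poly$ for all $i$ and all places $\nu$.
\end{theorem}

\begin{proof}
For $j \geq 0$, consider the $C$-module
\[
	\U_j = \Bigl\{\beta \in C^l : \sum_i \phi^j(\beta_i) A^{n_i} w_i = 0\Bigr\}.
\]
It contains $C \phi(\U_{j + 1})$, which has the same length as $\U_{j + 1}$ by the Smith normal form.
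So the length of $\U_j$ is nonincreasing, and $\N$ is a union of at most $l \alpha + 1$ intervals on which it is constant.
Let $j \leq j'$ belong to one such interval.
Then
\begin{equation}\label{descent}
	\U_j = C \phi^{j' - j}(\U_{j'}).
\end{equation}
We claim that, for all $i$ and $i'$,
\begin{equation}\label{claim}
	\ell_\nu(n_{i'} - n_i) \equiv u \pmod{p^{j'}} \quad \text{for some integer $u$ with $|u| \leq 2^{\poly} p^j$}.
\end{equation}
Granting this, the $p$-adic digits of $\ell_\nu(n_i - n_1)$ in positions from $j + \poly$ to $j' - 1$ are all $0$ or all $p - 1$.
So its expansion consists of at most $l \alpha + 1$ such runs and $\poly$ further digits.
Each run has weight at most $2$, and the theorem follows.

It remains to prove \eqref{claim}.
It suffices to prove it, for each proper nonempty set $I$ of indices, for one pair with exactly one member in $I$.
These pairs then form a connected graph, and we add along paths.

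Let $\pi$ be the projection onto the coordinates in $I$.
The module $\U_j$ contains $(1, \dots, 1)$, but by minimality it does not contain the image of this vector under $\pi$.
By Lemma~\ref{splitting}, some $\G_{a, b}(\U_j)$ is not stable under $\pi \oplus \pi$.
Its reduced row echelon form therefore has a row with its pivot at an index $i$ and a nonzero entry $\gamma$ at an index $i'$, where exactly one of $i, i'$ is in $I$.
(Each index labels two columns.)
Since $\phi$ is flat, forming $\G_{a, b}$ commutes with base change along $\phi$.
By \eqref{descent}, $\gamma$ is therefore a $p^{j' - j}$th power in $\K_s$.

For every index $h$, write $n_h = r_h + p^{T + j} n_h'$, where the coordinates of $r_h$ lie in $[0, p^{T + j})$.
By Lemma~\ref{Teichmuller}, the diagonal matrix with entries $\tau^{n_h'}$ maps $\U_j$ onto
\[
	\U' = \Bigl\{\beta \in C^l : \sum_h \phi^j(\beta_h) A^{r_h} w_h = 0\Bigr\}.
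\]
The corresponding entry in the echelon form of $\G_{a, b}(\U')$ is
$\gamma' = \gamma \lambda^{p^T (n_{i'}' - n_i')}$.
Taking valuations and multiplying by $p^j$ gives
\[
	\ell_\nu(n_{i'} - n_i) \equiv \ell_\nu(r_{i'} - r_i) + p^j \nu(\gamma') \pmod{p^{j'}}.
\]
Since $p^T = 2^{\poly}$, it is now enough to show that $|\nu(\gamma')| \leq 2^{\poly}$.

Write $\beta_h = \sum_m b_{h, m} \tau^m$ with $b_{h, m} \in \A$ and $m \in \{0, \dots, c - 1\}^N$.
Then $\beta \in \U'$ if and only if
\[
	\sum_{h, m} \phi^j(b_{h, m}) \, L A^{r_h + p^{T + j} m} w_h = 0.
\]
The vectors $L A^{r_h + p^{T + j} m} w_h$ have degree at most $p^{T + j} \poly$.
Clear denominators, and apply all $j$-fold compositions of Cartier operators in $t$.
This gives an equivalent system that is linear in the $b_{h, m}$, with coefficients of degree at most $p^T \poly$.
The same is then true of the conditions on $(\xi, \eta)$ that define $\G_{a, b}(\U')$.

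There are $2 l c^N$ unknowns in these conditions.
By Lemma~\ref{lattice}(3), their solutions are generated by polynomial vectors of degree $2^{\poly}$, regardless of the number of equations.
Thus $\G_{a, b}(\U')$ is spanned by vectors whose entries are polynomials in $t$ and $\lambda$ of degree $2^{\poly}$.
The entry $\gamma'$ is a quotient of two nonzero minors of the matrix they form, and Lemma~\ref{height} gives the required bound.
\end{proof}

The places do not detect exponents $n$ for which $\lambda^n$ is a root of unity.
We absorb these into a lattice of periods.

\begin{corollary}\label{normal form}
There are a positive integer $D = \poly$ and a lattice $\Gamma \subseteq \Z^N$, generated by at most $N$ vectors with entries at most $2^{\poly}$ in absolute value, such that $A^\gamma$ is the identity on $E_\kappa$ for $\gamma \in \Gamma$ and the following holds.
For each sum as in Theorem~\ref{digits}, there are $y_1, \dots, y_l \in \N^N$ such that $n_i - y_i \bmod \Gamma$ is independent of $i$ and the coordinates of $D y_i$ have weight $\poly$.
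\end{corollary}

\begin{proof}
Let the rows of $G$ be a maximal independent family of forms $\ell_\nu$.
Let $D$ be the absolute value of a nonzero maximal minor of $G$, with $D = 1$ if $G$ is empty.
Since $N$ is fixed, $D = \poly$.
Cramer's rule gives an integer matrix $G'$ with $G G' = D I$, and integer vectors forming a basis of the real kernel of $G$, all with $\poly$ entries.

If $G n = 0$, then the coefficients of the minimal polynomial of $\lambda^n$ over $k$ have no poles, so they belong to $\F_p$.
Hence $\lambda^n$ lies in the field of constants $\F_{p^f}$ of $\K$, where $f \leq c$.
Then $A^{(p^f - 1) n} \equiv 1 \pmod{\mathfrak m}$, so $A^{\Theta n} = 1$ on $E_\kappa$ for $\Theta = p^{c \alpha} (p^f - 1)$.
Let $\Gamma$ be generated by $\Theta$ times the chosen basis of the kernel.

Let $n = n_i - n_1$.
The vector $D n - G' G n$ is in the kernel of $G$, so it equals $D \gamma + u$, where $\gamma \in \Gamma$ and the integer vector $u$ has entries at most $2^{\poly}$ in absolute value.
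Set $y_i = n - \gamma$.
Then $D y_i = G' G n + u$, whose coordinates have weight $\poly$ by Theorem~\ref{digits}.
Finally, add one large power of $p$ to all coordinates of all the $y_i$ to make them nonnegative.
\end{proof}

\section{Short certificates}\label{certificates}

In this section, we prove Theorem~\ref{main}.
The same tuple $\mathbf n$ must serve for every summand $E_\kappa$, and this is an integer programming problem with a very large right side.
We use the proximity theorem of Cook, Gerards, Schrijver, and Tardos~\cite{CGST} in the following form.
\emph{Let $U$ be an integer matrix with $r$ columns whose minors are at most $\Delta$ in absolute value.
If $U u \leq b$ has an integer solution, then every real solution is within $r \Delta$ of an integer solution in each coordinate.}

\begin{definition*}
A \emph{certificate} contains the following data.
For each layer there is a list of polynomials $g_\kappa$ in $t, A_1, \dots, A_N$; the index $\kappa$ also records the layer.
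For each $\kappa$ there are generators of a lattice $\Gamma_\kappa \subseteq \Z^N$, a partition of $\{1, \dots, K\}$ into blocks, and vectors $y_{\kappa, 1}, \dots, y_{\kappa, K} \in \N^N$.
Finally, there is an integer vector $\mathbf u$.
The data must satisfy the following conditions.
\begin{enumerate}
\item[(C1)] In each layer, $\sum_\kappa g_\kappa$ is invertible on $E$.
\item[(C2)] We have $A^\gamma g_\kappa v_i = g_\kappa v_i$ in $E$ for all $i$ and all generators $\gamma$ of $\Gamma_\kappa$.
\item[(C3)] We have $\sum_{i \in I} A^{y_{\kappa, i}} g_\kappa v_i = 0$ in $E$ for each block $I$ belonging to $\kappa$.
\item[(C4)] The vector $\mathbf u$ consists of a tuple $\mathbf n$ with $H \mathbf n \leq h$, together with coefficients that express $(n_i - y_{\kappa, i}) - (n_{i'} - y_{\kappa, i'})$ in the generators of $\Gamma_\kappa$ whenever $i$ and $i'$ are in the same block belonging to $\kappa$.
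\end{enumerate}
\end{definition*}

If a certificate exists, then its tuple $\mathbf n$ is a solution.
Indeed, (C2)--(C4) imply $g_\kappa \sum_i A^{n_i} v_i = 0$ for every $\kappa$, and we conclude by (C1) and Proposition~\ref{reduction}.

We encode a certificate as follows.
We give positive integers $D_\kappa$ in unary, a positive integer $D$ in binary, and the signs of the coordinates of $\mathbf u$.
The \emph{long numbers} are the absolute values of the coordinates of the $D_\kappa y_{\kappa, i}$ and of $D \mathbf u$.
Their expansion is given as a list of runs of a single letter, with the run lengths in binary.
All other data are written out.

\begin{proposition}\label{complete}
A solvable equation has a certificate whose encoding has length $\poly$.
\end{proposition}

\begin{proof}
Fix a solution, and take the $g_\kappa$ from Lemma~\ref{projectors}.
Partition each sum $\sum_i A^{n_i} g_\kappa v_i$ into minimal vanishing subsums.
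Corollary~\ref{normal form} provides $D_\kappa$, $\Gamma_\kappa$, and $y_{\kappa, i}$ such that (C1)--(C3) hold and the coordinates of $D_\kappa y_{\kappa, i}$ have weight $\poly$.

Condition (C4) is now a system $U \mathbf u \leq b$ that has an integer solution.
The matrix $U$ has binary length $\poly$.
Each entry of $b$ is an entry of $h$ or a difference of two coordinates of the $y_{\kappa, i}$.
A minimal face of this polyhedron contains a point that is $U_0^{-1} b_0$ in some coordinates and $0$ in the others, where $U_0$ is a nonsingular submatrix of $U$ and $b_0$ is the corresponding part of $b$.
By the proximity theorem, there is an integer solution $\mathbf u$ within $2^{\poly}$ of this point.
With $D = |\det U_0| \prod_\kappa D_\kappa$, the coordinates of $D \mathbf u$ have weight $\poly$.

Adding $\pm p^j$ to an integer increases the number of runs in its $p$-adic expansion by a bounded amount.
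So the expansion of the long numbers has $\poly$ runs.
It remains to shorten them.

With all other data fixed, the expansions of the long numbers that satisfy (C3) and (C4) are recognized by a nondeterministic automaton with $2^{\poly}$ states.
For (C3), guess the digits of the $y_{\kappa, i}$, check the multiplication by $D_\kappa$ by storing carries, and run the automata of Proposition~\ref{test}.
For (C4), check divisibility by $D$ and the linear inequalities by storing residues and carries, which are at most $2^{\poly}$ in absolute value.
If a run is longer than the number of states, then an accepting path repeats a state within it, and we can shorten the run.
We obtain a certificate with $\poly$ runs, each of length at most $2^{\poly}$.
\end{proof}

\begin{proposition}\label{verify}
An encoded certificate can be checked in polynomial time.
\end{proposition}

\begin{proof}
Since $E$ has finite length, $g = \sum_\kappa g_\kappa$ is invertible if and only if it is surjective modulo~$p$.
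This says that the matrix $(g \mid B)$ has rank $c$ over $k$, so (C1) can be checked.
For (C2), write $\gamma = \gamma^+ - \gamma^-$ with $\gamma^\pm \in \N^N$ and apply Proposition~\ref{test}.

After multiplication by $p - 1$, each long number is a short sum of terms $a p^j$ with $j$ in binary.
Divisibility is therefore checked by modular exponentiation.
Each inequality in (C4) asks for the sign of another such sum, with coefficients $a$ of polynomial length.
To find it, sort the terms by decreasing $j$.
The first nonzero term determines the sign if the gap to the next exponent exceeds the binary length of the sum of the absolute values of the remaining coefficients.
Otherwise we merge it with the next term and continue.
All coefficients keep polynomial length.

For (C3), fix $\kappa$ and divide by $D_\kappa$, starting from the most significant digit.
Along a run, each remainder evolves by a fixed map $r \mapsto p r + a \bmod D_\kappa$.
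Write $D_\kappa = p^b D'$ with $p \nmid D'$.
Modulo $p^b$, the remainder is constant after $b$ steps.
Modulo $D'$, the map belongs to the affine group, whose order is at most $D_\kappa^2$.
So along each run, the digits of all the $y_{\kappa, i}$ become periodic after $b$ steps, with a common period of at most $D_\kappa^2$.
Since $D_\kappa$ is in unary, we obtain their expansion as a compressed word in polynomial time.
Now apply Proposition~\ref{test} to each block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{complete} and \ref{verify} show that the problem is in $\NP$.
The solution contained in the certificate of Proposition~\ref{complete} has $2^{\poly}$ digits.

For hardness, let $m_1, \dots, m_K$ be positive integers written in binary, and choose the least $\alpha$ with $2^\alpha > \sum_i m_i$.
Let $M = \Z/2^\alpha \Z$, with every $x_j$ acting as $-1$.
Then Equation~\eqref{equation}, without constraints, is solvable if and only if $\sum_i \pm m_i = 0$ for some choice of signs.
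This is the $\NP$-complete partition problem~\cite{Karp}.
\end{proof}

\end{document}
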